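\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\title{A short determination of the automorphism group of $X_0^*(N)$ for square-free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\New}{\operatorname{New}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
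\noindent
We give a short proof of the theorem of Bars and Gonz\'alez on the automorphisms of $X_0^*(N)$ for square-free $N$. It rests on the self-intersection of one Hecke correspondence and uses no equations of curves.
\end{abstract}

\section{Introduction}

The automorphisms of the curves $X_0(N)$ of genus at least two are known from the work of Kenku and Momose \cite{KeMo}, completed by Elkies \cite{Elk} at level $63$ and corrected by Harrison \cite{Har} at level $108$. The quotient by the Fricke involution was treated by Baker and Hasegawa \cite{BH} at prime level $p$, and by Gonz\'alez \cite{Go16} at level $p^2$.

Our subject is the quotient $X_0^*(N)$ of $X_0(N)$ by all its Atkin-Lehner involutions, with $N$ square-free. Its involutions with a quotient of genus $0$ or $1$ were classified first. We collect what we need from that work.

\begin{teo}\label{known}
Let $N$ be square-free and let $X_0^*(N)$ have genus at least $2$.
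\begin{itemize}
\item[\rm(i)] {\rm\cite[Corollary 2.6]{BH}} Each automorphism of $X_0^*(N)$ has order at most $2$ and is defined over $\Q$.
\item[\rm(ii)] {\rm\cite{HaHa}} If the genus exceeds $2$, the curve is not hyperelliptic.
\item[\rm(iii)] {\rm\cite{BG19}} The odd bielliptic levels are $129, 215$ in genus $2$ and $183, 249, 303, 455$ in genus $3$. The only bielliptic level of genus greater than $3$ is $370$. In genus $3$ all involutions are bielliptic. The curve $X_0^*(455)$ has exactly one involution, and its quotient has conductor $65$.
\end{itemize}
\end{teo}

Starting from these results, Bars and Gonz\'alez \cite{BG21} finished the classification. The purpose of this article is to give a simpler proof of their theorem.

\begin{teo}\label{main}
Suppose that $N$ is square-free and that $X_0^*(N)$ has genus at least $4$ and is not bielliptic, that is, $N\neq 370$. If $N\notin\{366,645\}$, then $\Aut(X_0^*(N))$ is trivial. If $N\in\{366,645\}$, this group has order $2$ and the quotient of the curve by it has genus $2$.
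\end{teo}

The proof in \cite{BG21} is the only one that we know. For odd $N$, it bounds the gonality and then sieves $293$ levels by computer. For even $N$, it compares the genera at levels $N$ and $N/2$ through class number estimates and a long computation. The remaining levels, including the two exceptions, are decided by computing canonical models.

We keep its starting point, which goes back to \cite{KeMo,BH} and is developed for general modular curves in \cite{DLM}: an involution $u$ commutes with the Hecke operators on the jacobian, but not with the Hecke correspondences on the curve. Those papers turn this into a bound for the gonality. We instead intersect the correspondence $z\mapsto 2z$ with its conjugate under $u$. For odd $N$ this gives
$$
\sum_h a_2(h)^2\leq 9\,,
$$
where $h$ runs over the eigenforms of $X_0^*(N)$, and so the genus is at most $6$. The same argument applies to even $N$, where it replaces the comparison of genera. The two exceptional involutions also come from this correspondence. If $T$ is the endomorphism of the jacobian that it induces, both are given, up to sign, by
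$$
T^3+T^2-2T-1\,.
$$

Three further ideas are borrowed. The genus bound uses Ihara's comparison of point counts \cite{Ih}. The passage from level $2M$ to level $M$, by reduction modulo $2$ and Torelli's theorem, follows an idea of \cite{BG21}. We prove the form of it that we need by adapting Mazur's argument on the endomorphisms of $J_0(p)$ \cite[II.9]{Ma}. No result of \cite{BG21} is used. The proof does use a finite amount of standard numerical data, described in Section 2.

Section 2 sets up the notation. Section 3 contains the tools, the main one being Proposition \ref{key}. Theorem \ref{main} is proved for odd levels in Section 4 and for even levels in Section 5.

\section{Notation and general facts}

Throughout, $N>1$ is square-free and an involution is an automorphism of order exactly $2$.
\begin{itemize}
\item[(i)] $B(N)$ is the group of the Atkin-Lehner involutions $w_e$, $e|N$. Its order is $2^{\omega(N)}$. We put $\psi(N)=\prod_{p|N}(p+1)$.
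\item[(ii)] The curve $X_0^*(N)=X_0(N)/B(N)$ has genus $g_N^*$, jacobian $J_0^*(N)$ and a single cusp $\infty$. The image on it of $z\in\HH\cup\PP^1(\Q)$ is written $[z]$.
\item[(iii)] $S_2^*(N)=S_2(\Gamma_0(N))^{B(N)}$ is identified with the space of regular differentials on $X_0^*(N)$ by $h\mapsto h(q)\,dq/q$. The Fourier coefficients of $h$ are $a_n(h)$.
\item[(iv)] $\New_L^*$ is the set of normalized newforms of level $L$ fixed by $B(L)$, and $A_f$ is the abelian variety attached to such a newform $f$.
\item[(v)] $\cE_N$ is the basis of $S_2^*(N)$ consisting of the forms
$$
h=\sum_{e|N/L}e\,f(q^e)\,,\qquad L|N\,,\quad f\in\New_L^*\,.
$$
We say that $h$ comes from $f$. For a prime $p|N$, we call $h$ \emph{$p$-new} if $p|L$ and \emph{$p$-old} otherwise. The $p$-old forms are the $k(q)+p\,k(q^p)$ with $k\in\cE_{N/p}$. Sums over $h$ run over $\cE_N$ unless otherwise stated.
\end{itemize}

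The jacobian $J_0^*(N)$ is isogenous over $\Q$ to the product of the $A_f$, one for each Galois orbit of newforms in (v). Its endomorphism algebra is the product of their coefficient fields, which are totally real \cite[\S 2]{BH}. So every endomorphism is diagonal in the basis $\cE_N$. In particular, an involution $u$ of the curve acts by signs,
$$
u^*h=\eps(h)\,h\,,\qquad \eps(h)=\pm1\,,
$$
and Galois conjugate forms have the same sign. The genus $g_u$ of $X_0^*(N)/\langle u\rangle$ is the number of positive signs. Under the hypotheses of Theorem \ref{main}, Theorem \ref{known} and the Hurwitz formula give
\begin{equation}\label{gu}
2\leq g_u\leq (g_N^*+1)/2\,.
\end{equation}

For odd $N$, the Eichler-Shimura congruence gives $|X_0^*(N)(\F_{2^r})|=2^r+1-\sum_h(\lambda_h^r+\mu_h^r)$, where $\lambda_h+\mu_h=a_2(h)$ and $\lambda_h\mu_h=2$. Writing $X=X_0^*(N)$, we obtain
\begin{align}
|X(\F_2)|&=3-\sum_h a_2(h)\,,\label{count1}\\
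0\leq|X(\F_8)|-|X(\F_2)|&=6-\sum_h\left(a_2(h)^3-7a_2(h)\right),\label{count3}\\
0\leq|X(\F_{16})|-|X(\F_4)|&=12-\sum_h\left(a_2(h)^4-9a_2(h)^2+12\right).\label{count4}
\end{align}

Apart from small class numbers, we use two kinds of numerical data. The first is values of the genus, chiefly the list of levels with $g_N^*\leq6$. This list results from evaluating the classical genus formula in an explicit finite range, as explained in \cite[\S 2.1]{AHS}. For genus at most $2$ it is in \cite[Appendix]{BG19}. There are $36$, $39$ and $27$ square-free levels of genus $4$, $5$ and $6$ \cite[\S 2.2]{AHS}, and they are printed in \cite[\S\S 1--2]{Or} and \cite{HaSh}. The second kind is the dimension of $A_f$ and the coefficients $a_2(f)$, $a_3(f)$ for a few newforms of level at most $645$. These are tabulated in \cite{LMFDB}, and we state them where they are needed.

\section{Preliminary results}

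Put $X=X_0^*(N)$ and $J=J_0^*(N)$. We begin by attaching a correspondence on $X$ to every prime $p$, whether or not it divides $N$.

Let $N'$ be the prime-to-$p$ part of $N$, and let $Z_p$ be the quotient of $X_0(pN)$ by the $w_e$ with $e|N'$. The maps $z\mapsto z$ and $z\mapsto pz$ induce morphisms $\alpha,\beta\colon Z_p\to X$. Both have degree $p+1$ if $p\nmid N$, and degree $2p$ if $p|N$. The Fricke involution of level $pN$ exchanges them. Let $T_p^*$ be the endomorphism of $J$ that acts on differentials as $\beta_*\alpha^*$.

\begin{lema}\label{hecke}
\begin{itemize}
\item[\rm(i)] If $h\in\cE_N$ comes from $f$, the eigenvalue of $T_p^*$ on $h$ is
$$
t_p(h)=\begin{cases}
a_p(f)&\text{if $p\nmid N$,}\\
a_p(f)+p-1&\text{if $p|N$ and $h$ is $p$-old,}\\
-2&\text{if $p|N$ and $h$ is $p$-new.}
\end{cases}
$$
\item[\rm(ii)] For each $n\geq1$, some endomorphism of $J$ has eigenvalue $a_n(h)$ on every $h\in\cE_N$.
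\end{itemize}
\end{lema}

\noindent{\bf Proof.} (i) For $p\nmid N$ we have the usual Hecke operator. For $p|N$ the operator is $(1+w_p)U_p$. If $h$ is $p$-new, then $U_ph=-h$. If $h$ is $p$-old, write $h=k+k'$ with $k\in\cE_{N/p}$ and $k'=p\,k(q^p)=w_pk$. Then $U_pk=a_p(f)k-k'$ and $U_pk'=pk$, while $1+w_p$ sends both $k$ and $k'$ to $h$.

(ii) Writing $t_p=t_p(h)$, we deduce from (i) that
$$
\sum_{n\geq1}\frac{a_n(h)}{n^{s}}=\prod_{p\nmid N}\frac{1}{1-t_p\,p^{-s}+p^{1-2s}}\ \prod_{p|N}\frac{1+p^{1-s}}{1-(t_p+1-p)p^{-s}+p^{1-2s}}\,.
$$
Indeed, for a $p$-new form the factor at $p$ simplifies to $(1+p^{-s})^{-1}$, as it should. Thus $a_n(h)$ is a polynomial in the $t_p(h)$ whose coefficients are integers independent of $h$. Evaluate this polynomial at the $T_p^*$. \hfill$\Box$

\begin{lema}\label{torelli}
Assume $g_N^*\geq2$.
\begin{itemize}
\item[\rm(i)] If $v\in\End J$ and $v^2=1$, then $v$ or $-v$ is induced by an automorphism of $X$.
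\item[\rm(ii)] The only idempotents of $\End J$ are $0$ and $1$.
\end{itemize}
\end{lema}

\noindent{\bf Proof.} The Rosati involution is positive, so it is trivial on a product of totally real fields. Hence $v^2=1$ means that $v$ preserves the canonical polarization, and (i) is Torelli's theorem \cite[Theorem 12.1]{Mi}. For the same reason, any other idempotent would split $J$ as a polarized abelian variety. This is impossible because the theta divisor is irreducible. \hfill$\Box$

\vskip 0.2cm
From now on, $t(h)=t_2(h)$ and $d$ is the degree of $Z_2$ over $X$. So $d=3$ for odd $N$ and $d=4$ for even $N$.

\begin{prop}\label{key}
Assume $g_N^*\geq2$, and let $u$ be an involution of $X$ with $g_u>0$. Then
\begin{equation}\label{ineq}
0\ \leq\ d-\sum_h\eps(h)\,t(h)\ \leq\ d^2-\sum_h t(h)^2\,.
\end{equation}
\end{prop}

\noindent{\bf Proof.} On the surface $X\times X$ consider the divisors
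$$
D=(\alpha,\beta)_*Z_2\,,\qquad D'=(u\times u)_*D\,,\qquad G=\{(x,u(x))\colon x\in X\}\,.
$$
All three are invariant under the exchange of the factors. The support of $D$ is the irreducible curve $C=\{([z],[2z])\colon z\in\HH\cup\PP^1(\Q)\}$.

We first show that $u\times u$ does not preserve $C$. As in \cite[Lemma 3.2]{BH}, $u$ moves the cusp. Otherwise it would act by $-1$ on the cotangent line at $\infty$, where no $h(q)\,dq/q$ vanishes, and then $g_u=0$. So $Q=u(\infty)$ equals $[z]$ for some $z\in\HH$. The only point of $C$ with first coordinate $\infty$ is $(\infty,\infty)$. If $C$ were preserved, its only point with first coordinate $Q$ would be $(Q,Q)$. By induction, $[2^rz]=Q$ for all $r\geq0$. This is absurd, since $[2^rz]$ tends to the cusp.

Therefore $D$ has no component in common with $D'$. Nor does it contain $G$, because $u\times u$ preserves $G$. We claim that
\begin{equation}\label{inter}
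0\leq D\cdot G\leq D\cdot D'\,.
\end{equation}
The involution $\sigma(x,y)=(u(y),u(x))$ fixes $G$ pointwise and exchanges $D$ and $D'$. At a point of $G$, let $F$ and $\gamma$ be local equations of $D$ and $G$. Then $F\circ\sigma$ is a local equation of $D'$, and $F\circ\sigma\equiv F\pmod\gamma$. So the ideal $(F,F\circ\sigma)$ is contained in $(F,\gamma)$. Hence the local intersection number of $D$ with $D'$ is at least that of $D$ with $G$. Summing over the points proves (\ref{inter}).

Finally, $D$, $D'$ and $G$ have degrees $d$, $d$ and $1$ over each factor. They induce on $J$ the endomorphisms $T_2^*$, $uT_2^*u=T_2^*$ and $u$. Each eigenvalue on differentials is real, so it occurs twice on $H^1(X,\C)$. The Lefschetz formula gives
$$
D\cdot G=2d-2\sum_h\eps(h)\,t(h)\,,\qquad D\cdot D'=2d^2-2\sum_h t(h)^2\,,
$$
and (\ref{inter}) becomes (\ref{ineq}). \hfill$\Box$

\vskip 0.2cm
The last result of this section is needed only for even levels.

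\begin{prop}\label{descent}
Let $N=2M$ with $g_N^*\geq2$, and let $u$ be an involution of $X$. For $k\in\cE_M$ put $\widetilde k=k(q)+2k(q^2)$, and let $m_+$ be the number of $k$ with $\eps(\widetilde k)=1$.
\begin{itemize}
\item[\rm(i)] Some endomorphism of $J_0^*(M)$ has eigenvalue $\eps(\widetilde k)$ on every $k\in\cE_M$.
\item[\rm(ii)] We have $2m_+\leq g_M^*+1$. If equality holds, then $|X_0^*(M)(\F_2)|$ is even.
\end{itemize}
\end{prop}

\noindent{\bf Proof.} We recall the following properties of the model of $X_0(N)$ over $\Z$ from \cite[VI.6, VII.2]{DR}. It is semistable, and smooth at the primes not dividing $N$. Its geometric fibre at $p|N$ has two components, exchanged by $w_p$. The cusps are disjoint sections, permuted simply transitively by $B(N)$, and the completion along $\infty$ is $\Z[[q]]$.

A quotient of a semistable model by a finite group is semistable \cite[Proposition 10.3.48]{Liu}. So the quotient $\cX$ by $B(N)$ is a semistable model of $X$ with geometrically irreducible fibres, and its completion along the cusp is again $\Z[[q]]$. In particular, $\cX$ is stable. The automorphism scheme of a stable curve is finite and unramified \cite[Theorem 1.11]{DM}. Hence $u$ extends to $\cX$ and is non trivial on every fibre.

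(i) Each fibre of $\cX$ is integral and meets the cusp. So the order of a differential along the fibre at $p$ is the least $p$-adic valuation of its Fourier coefficients. It follows that the lattice $\Lambda=S_2^*(N)\cap\Z[[q]]$ is the module of global sections of the dualizing sheaf of $\cX$, and thus $u^*\Lambda=\Lambda$.

The linear forms $a_n$ generate $\Hom(\Lambda,\Z)$, because $\Lambda/p\Lambda$ injects into $\F_p[[q]]$ for every $p$. We can therefore write $a_1\circ u^*$ as a finite sum $\sum c_na_n$ with $c_n\in\Z$. Evaluating at $\widetilde k$, we find
$$
\eps(\widetilde k)=\sum_n c_n\,a_n(\widetilde k)=\sum_n(c_n+2c_{2n})\,a_n(k)\,.
$$
Now apply Lemma \ref{hecke}(ii) at level $M$.

(ii) Let $Y$ be the normalization of $\cX\otimes\F_2$, and let $\overline u$ be the involution induced on it. Then $\Jac(Y)$ is the abelian part of the special fibre at $2$ of the N\'eron model of $J$ \cite[9.2/8, 9.7/2]{BLR}. The factors $A_f$ of odd level have good reduction at $2$, and those of even level have toric reduction. So $\Jac(Y)$ is isogenous over $\F_2$ to the reduction of $J_0^*(M)$, with $\overline u$ acting on the factors by the signs $\eps(\widetilde k)$.

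Thus $Y$ has genus $g_M^*$, the curve $Y/\langle\overline u\rangle$ has genus $m_+$, and $|Y(\F_2)|=|X_0^*(M)(\F_2)|$. The Hurwitz formula gives $2g_M^*-2\geq2(2m_+-2)$. In case of equality $\overline u$ has no fixed points, so it pairs off the points of $Y(\F_2)$. \hfill$\Box$

\section{Odd levels}

In this section $N$ is odd, so that $t(h)=a_2(h)$. Put $s_N=\sum_h a_2(h)^2$.

\begin{prop}\label{bound}
If $g_N^*\geq4$ and $X_0^*(N)$ has an involution, then $s_N\leq9$ and $g_N^*\leq6$.
\end{prop}

\noindent{\bf Proof.} The first bound is (\ref{ineq}) with $d=3$. For real $a$ we have
$$
a^4-9a^2+12=\left(a^2-\tfrac32\right)^2+\tfrac{39}{4}-6a^2\geq\tfrac{39}{4}-6a^2\,.
$$
So (\ref{count4}) gives $\frac{39}{4}\,g_N^*\leq12+6s_N\leq66$. \hfill$\Box$

\vskip 0.2cm
There are $61$ odd levels of genus $4$, $5$ or $6$. Their values of $s_N$ can be read from tables of newforms, or obtained by hand from the following formula. Let $H_1(\Delta)$ be the Hurwitz class number of discriminant $-\Delta$. Here $H_1(0)=-1/12$, and $H_1(\Delta)=0$ unless $\Delta$ is an integer congruent to $0$ or $3$ modulo $4$. For $p$ prime and $pL$ odd and square-free, set
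$$
H_{pL}(\Delta)=\left(1+\left(\frac{-\Delta}{p}\right)\right)H_L(\Delta)+p\,H_L(\Delta/p^2)\,.
$$

\begin{lema}\label{trace}
We have
$$
s_N=5g_N^*+\frac72+\frac{1}{2^{\omega(N)}}\Bigl(-\frac{\psi(N)}{6}+\sum_{e|N}H_{N/e}(e)-\sum_{(e,\Delta)}H_{N/e}(\Delta)\Bigr)\,,
$$
where the last sum is over the pairs with $e|N$ in the list
$$
(1,3),\ (1,7),\ (1,15),\ (3,3),\ (3,39),\ (5,55),\ (7,63),\ (11,55),\ (13,39),\ (15,15)\,.
$$
\end{lema}

\noindent{\bf Proof.} Average over $e|N$ the Eichler-Selberg formula for the trace of $T_nw_e$ \cite[Theorem 4]{Po}. For $n$ prime to $N$, the result is
$$
\sum_h a_n(h)=\sum_{b|n}\Bigl(b-\frac12\min(b,n/b)\Bigr)-\frac{1}{2^{\omega(N)+1}}\sum_{e|N}\ \sum_{r\in\Z,\ er^2\leq4n}H_{N/e}(4ne-e^2r^2)\,.
$$
Since $a_2(h)^2=a_4(h)+2$, we have $s_N-5g_N^*=\sum_h a_4(h)-3\sum_h a_1(h)$. Substitute the cases $n=4$ and $n=1$, and simplify with $H_{N/e}(16e)=3H_{N/e}(4e)-2H_{N/e}(e)$ and $H_{N/e}(12)=4H_{N/e}(3)$. \hfill$\Box$

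\vskip 0.2cm
For example, when $N=645$ the only nonzero terms of the two sums are $H_3(215)=28$ and $H_{215}(39)=16$. So $s_{645}=25+\frac72+\frac18(-176+28-16)=8$. Here are all the values.
{\footnotesize
$$
\begin{array}{c|l|l|l|}
s_N& g_N^*=4 & g_N^*=5 & g_N^*=6\\ \hline\hline
6& 251,321,341,483 & & \\
7& 173,267,305,311,395 & & \\
8& 355 & 645 & \\
9& 137,199,259 & 393 & \\ \hline
10& 319 & 227,263,339,371,413,551,663 & 447\\
11& 335,345,385 & 181,377 & 269\\
12& 201,219,399 & 237,391,555,595 & 359\\
13& 247 & 323,407,465 & 615\\
14& 273 & 435 & 197,211,271,451,609,627\\
15& & 157 & \\
16& & 235,253 & 301,561\\
17& & & 327\\
18& & & 223,291\\
19& & & 163,265\\ \hline
\end{array}
$$}

To construct the exceptional involutions, we use the polynomial
\begin{equation}\label{poly}
P(x)=x^3+x^2-2x-1\,,\qquad P(0)=P(-2)=-1\,,\qquad P(\pm\sqrt2)=1\,.
\end{equation}

\begin{prop}\label{odd}
Theorem \ref{main} holds for odd $N$.
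\end{prop}

\noindent{\bf Proof.} Suppose that $X_0^*(N)$ has an involution $u$. By Proposition \ref{bound}, $N$ lies in the first four rows of the table. For these levels, the simple factors of $J=J_0^*(N)$ have the following dimensions.
$$
\begin{array}{l|c|}
N&\text{dimensions}\\ \hline\hline
137,173,199,251,311,341,355&4\\
259,267,305,395&1+3\\
393&1+4\\ \hline
321,483&2+2\\
645&1+1+1+2\\ \hline
\end{array}
$$
Since $g_N^*$ is $4$ or $5$, (\ref{gu}) shows that one of the two signs occurs exactly twice. So $J$ contains an abelian surface, and $N\in\{321,483,645\}$.

Let $N=321$ or $483$. One of the two simple factors is isogenous to $J_0^*(N/3)$, and the other is $3$-new. Let $\pi\in\End J\otimes\Q$ be the idempotent of the first. The involution has opposite signs on the two factors, so $2\pi=1\pm u$ lies in $\End J$. The newforms of the first factor have $a_3=(-3\pm\sqrt5)/2$ at level $107$ and $a_3=-1$ at level $161$. By Lemma \ref{hecke}, $R=T_3^*+2$ has eigenvalues $a_3+4$ on the first factor and vanishes on the second. Hence
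$$
5\pi=R(5-R)\quad\text{if }N=321\,,\qquad 3\pi=R\quad\text{if }N=483\,.
$$
In both cases $\pi\in\End J$, contradicting Lemma \ref{torelli}(ii).

Now let $N=645$. The eigenvalues of $T_2^*$ are $-2,0,0$, from the levels $43,129,215$, and the conjugate pair $\pm\sqrt2$, from the level $645$. By (\ref{poly}), the endomorphism $v=P(T_2^*)$ has eigenvalues $-1,-1,-1,1,1$. By Lemma \ref{torelli}(i), one of $\pm v$ is induced by an involution of the curve.

Let $h_0$ be the form coming from level $43$. For any involution, (\ref{ineq}) gives $3+2\eps(h_0)\leq9-8$, so $\eps(h_0)=-1$. The character by which $\Aut(X_0^*(645))$ acts on $h_0$ is therefore injective, and the group has order $2$. Its generator acts as $v$ rather than $-v$, so the quotient has genus $2$. \hfill$\Box$

\section{Even levels}

Let $N=2M$ satisfy the hypotheses of Theorem \ref{main}, and let $u$ be an involution of $X_0^*(N)$. The basis $\cE_N$ has $m=g_M^*$ forms that are $2$-old and $n=g_N^*-m$ that are $2$-new. Let $m_+$ and $n_+$ count the forms of each kind with positive sign. Then $m_++n_+\geq2$ by (\ref{gu}).

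By Lemma \ref{hecke}, $t(h)=-2$ on the $2$-new forms, and $t(\widetilde k)=a_2(k)+1$ for $k\in\cE_M$. Proposition \ref{key} with $d=4$ therefore gives
\begin{gather}
4n+\sum_{h\text{ $2$-old}}t(h)^2\leq16\,,\label{A}\\
2n+4n_++\sum_{h\text{ $2$-old}}t(h)\bigl(t(h)-\eps(h)\bigr)\leq12\,.\label{B}
\end{gather}

\begin{prop}\label{mixed}
In this situation, $0<m_+<m$ and $n\leq3$.
\end{prop}

\noindent{\bf Proof.} The polynomial $a^3-7a$ takes the value $6$ at $a=-1$ and at $a=-2$. So (\ref{count3}) at level $M$ shows that
\begin{equation}\label{C}
\text{if $t(h)\in\{0,-1\}$ for every $2$-old $h$, then $m\leq1$.}
\end{equation}

Suppose $m_+=0$. Then $n\geq n_+\geq2$, so $2n+4n_+\geq12$. The numbers $2t(h)+1$, for $h$ $2$-old, are nonzero algebraic integers and form a Galois stable family. So their product is a nonzero integer. The inequality of the arithmetic and geometric means gives $\sum(2t(h)+1)^2\geq m$. Equivalently, $\sum t(h)(t(h)+1)\geq0$, and equality holds only if all these $t(h)$ lie in $\{0,-1\}$. Now (\ref{B}) forces this equality, together with $n=2$. By (\ref{C}) we get $g_N^*\leq3$, a contradiction.

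Suppose $m_+=m>0$. By Proposition \ref{descent}(ii), $m=1$ and $|X_0^*(M)(\F_2)|$ is even. By (\ref{A}), $g_N^*$ is $4$ or $5$. In the lists of levels of these genera, $g_{N/2}^*=1$ occurs only for $N=202$ and $262$. The elliptic curves $X_0^*(101)$ and $X_0^*(131)$ have $a_2=0$, hence three points over $\F_2$. This is again a contradiction.

Thus $0<m_+<m$, and in particular $m\geq2$. By (\ref{C}) the sum in (\ref{A}) is positive, so $n\leq3$. \hfill$\Box$

\subsection{The remaining candidates}

\begin{prop}\label{even}
Theorem \ref{main} holds for even $N$.
\end{prop}

\noindent{\bf Proof.} Suppose that $u$ exists, and keep the notation above. By Propositions \ref{descent}(i) and \ref{mixed}, the signs $\eps(\widetilde k)$ define an endomorphism of $J_0^*(M)$ of square $1$, different from $\pm1$. By Lemma \ref{torelli}(i), it is induced, up to sign, by an involution of $X_0^*(M)$ whose quotient has positive genus. Since $M$ is odd, Theorem \ref{known}(iii) and Proposition \ref{odd} leave seven values:
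$$
\begin{array}{c|ccccccc|}
M&129&215&183&455&249&303&645\\ \hline
g_M^*&2&2&3&3&3&3&5\\
g_{2M}^*&3&3&4&5&7&8&10\\ \hline
\end{array}
$$
The conditions $g_{2M}^*\geq4$ and $n\leq3$ give $M=183$ or $455$.

Let $M=455$. The three forms in $\cE_M$ come from the levels $65,91,455$ and have $a_2=-1,-2,1$. By (\ref{count1}), $|X_0^*(455)(\F_2)|=5$. This is odd, so $m_+=1$ by Proposition \ref{descent}(ii), and then $n_+\geq1$. By the last assertion of Theorem \ref{known}(iii), the signs of the $2$-old forms are $1,-1,-1$. Their eigenvalues $t(h)$ are $0,-1,2$, and $n=2$. The left side of (\ref{B}) is thus at least $4+4+6=14$, which is impossible. Hence $N=366$.

For $N=366$, the newforms of levels $61$ and $183$ have $a_2=-1$ and $a_2=-1\pm\sqrt2$, and the fourth form comes from level $122$. So $T_2^*$ has eigenvalues $0,\pm\sqrt2,-2$. By (\ref{poly}), $v=P(T_2^*)$ is $1$ on the conjugate pair and $-1$ on the other two forms. By Lemma \ref{torelli}(i), one of $\pm v$ is induced by an involution of $X_0^*(366)$.

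Every involution of this curve has $g_u=2$ by (\ref{gu}), and has equal signs on the conjugate pair. So it acts as $v$ or $-v$. These cannot both occur, because their product $-1$ would be a hyperelliptic involution. Hence $\Aut(X_0^*(366))$ has order $2$, and the quotient has genus $2$. \hfill$\Box$

\vskip 0.2cm
Theorem \ref{main} follows from Propositions \ref{odd} and \ref{even}.

\begin{thebibliography}{99}

\bibitem{AHS} E. Assaf, S. Hashimoto and A. Shnidman, \emph{Exceptional points on Atkin--Lehner quotients}, arXiv:2609.00516.

\bibitem{BH} M. Baker and Y. Hasegawa, \emph{Automorphisms of $X_0^*(p)$}, J. Number Theory 100 (2003), 72--87.

\bibitem{BG19} F. Bars and J. Gonz\'alez, \emph{Bielliptic modular curves $X_0^*(N)$ with square-free levels}, Math. Comp. 88 (2019); arXiv:1812.11746.

\bibitem{BG21} F. Bars and J. Gonz\'alez, \emph{The automorphism group of the modular curve $X_0^*(N)$ with square-free level}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2007.03998.

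\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DLM} V. Dose, G. M. Lido and P. Mercuri, \emph{Automorphisms of general modular curves}, arXiv:2610.08998.

\bibitem{Elk} N. D. Elkies, \emph{The automorphism group of the modular curve $X_0(63)$}, Compositio Math. 74 (1990), 203--208.

\bibitem{Go16} J. Gonz\'alez, \emph{Automorphism group of split Cartan modular curves}, Bull. Lond. Math. Soc. 48 (2016), 628--636.

\bibitem{Har} M. Harrison, \emph{A new automorphism of $X_0(108)$}, arXiv:1108.5595.

\bibitem{HaHa} Y. Hasegawa and K. Hashimoto, \emph{Hyperelliptic modular curves $X_0^*(N)$ with square-free levels}, Acta Arith. 77 (1996), 179--193.

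\bibitem{HaSh} Y. Hasegawa and M. Shimura, \emph{Trigonal modular curves $X_0^*(N)$}, Proc. Japan Acad. Ser. A 76 (2000), 83--86.

\bibitem{Ih} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 721--724.

\bibitem{KeMo} M. A. Kenku and F. Momose, \emph{Automorphism groups of the modular curves $X_0(N)$}, Compositio Math. 65 (1988), 51--80.

\bibitem{Liu} Q. Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The L-functions and modular forms database}, \url{https://www.lmfdb.org}.

\bibitem{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{Mi} J. S. Milne, \emph{Jacobian varieties}, in Arithmetic Geometry, Springer, 1986, 167--212.

\bibitem{Or} P. Orli\'c, \emph{Tetragonal modular quotients $X_0^*(N)$}, arXiv:2510.22291.

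\bibitem{Po} A. A. Popa, \emph{On the trace formula for Hecke operators on congruence subgroups, II}, Res. Math. Sci. 5 (2018); arXiv:1706.02691.

\end{thebibliography}

\end{document}
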